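\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\WRP}{\mathrm{WRP}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\FRP}{\mathrm{FRP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Weak reflection, uniformization, and the GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, relative to a supercompact cardinal, that the Weak Reflection Principle at $\lambda$ need not imply the Reflection Principle at $\lambda$, even under GCH. For $\lambda=\aleph_{\omega+1}$ we obtain a model of GCH in which $\WRP(\lambda)$ and $(\dagger)$ hold, while even Fodor-type reflection fails at $\lambda$. The construction works at successors of singular cardinals of countable cofinality and at inaccessibles, and, without GCH, at the successor of any regular cardinal above $\omega_1$. Each of these separations is also compatible with PFA. The GCH model answers a question of Rinot about uniformization on reflecting stationary sets.
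\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda\ge\omega_2$ be regular. A set $S\subseteq[\lambda]^\omega$ \textbf{reflects to} $W\subseteq\lambda$ if $|W|=\omega_1\subseteq W$ and $S\cap[W]^\omega$ is stationary in $[W]^\omega$. The Weak Reflection Principle $\WRP(\lambda)$ says that each stationary $S\subseteq[\lambda]^\omega$ reflects to some $W$. The Reflection Principle $\RP(\lambda)$ asks in addition that the order type of $W$ have cofinality $\omega_1$. We drop $\lambda$ from the notation when a principle is asserted at all regular $\lambda\ge\omega_2$.

These principles go back to Foreman--Magidor--Shelah~\cite{FMS}. They lie between the principles of Foreman--Todorcevic~\cite{FT}, which require $W$ to be internally approachable, club, stationary, or unbounded, and the statement $(\dagger)$ that all posets preserving stationary subsets of $\omega_1$ are semiproper:
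\begin{equation}\label{eq_chain}
\RP_{\mathrm{IA}}\Rightarrow\RP_{\mathrm{IC}}\Rightarrow\RP_{\mathrm{IS}}\Rightarrow\RP_{\mathrm{IU}}\Rightarrow\RP\Rightarrow\WRP\Rightarrow(\dagger).
\end{equation}
Cox~\cite{Cox} and Krueger~\cite{KruegerIA} showed, respectively, that the first and second arrows do not reverse. Our subject is the arrow from $\RP$ to $\WRP$, at a fixed cardinal. The cofinality of $W$ matters in applications. For example, it is used to derive from $\RP(\lambda)$ the Fodor-type Reflection Principle $\FRP(\lambda)$ of \cite{FJSSU}, which in turn yields reflection theorems in topology.

Whether $\WRP(\lambda)$ implies $\RP(\lambda)$ is an old problem; see Honzik~\cite{Honzik} for a recent survey. At $\omega_2$ the answer depends on cardinal arithmetic:

\begin{theorem}[K\"onig--Larson--Yoshinobu~\cite{KLY}]\label{thm_KLY}
If $2^{\omega_1}=\omega_2$, then $\WRP(\omega_2)$ implies $\RP(\omega_2)$.
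\end{theorem}

\begin{theorem}\label{thm_KU}
Each of the following is consistent relative to large cardinals.
\begin{enumerate}
\item (Krueger~\cite{KruegerWRP}) $\WRP(\omega_2)+\neg\RP(\omega_2)$.
\item (Usuba~\cite{Usuba}) $\WRP(\omega_2)+\neg\FRP(\omega_2)$, and even $(\dagger)+\neg\FRP(\omega_2)$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm_KLY}, the models of Theorem~\ref{thm_KU} all satisfy $2^{\omega_1}>\omega_2$, so GCH and PFA fail in them. This leaves open the possibility that $\WRP(\lambda)$ and $\RP(\lambda)$ coincide at every $\lambda$ under GCH, or under PFA. We rule out both possibilities.

\begin{theorem}\label{thm_main}
Assume $\mathrm{MA}^+(\sigma\text{-closed})$, and that $2^\kappa=\kappa^+$ for all $\kappa\ge\omega_1$. Suppose that $\lambda$ falls under one of the following cases.
\begin{itemize}
\item Case I: $\lambda$ is inaccessible, or $\lambda=\mu^+$ for a singular $\mu$ of cofinality $\omega$.
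\item Case II: $\lambda$ is the successor of a regular cardinal $\ge\omega_2$.
\end{itemize}
Then there is a poset $\PP$ that preserves cofinalities, adds no $\omega_1$-sequences of ordinals, and forces
\[
\WRP(\lambda)\ +\ (\dagger)\ +\ \neg\FRP(\lambda)\ +\ \neg\RP(\lambda).
\]
In Case I, $\PP$ does not change the continuum function. In either case, if PFA holds then $\PP$ preserves it.
\end{theorem}

\begin{corollary}\label{cor_con}
Relative to a supercompact cardinal, the following are consistent:
\begin{enumerate}
\item $\mathrm{GCH}+(\dagger)+\WRP(\aleph_{\omega+1})+\neg\FRP(\aleph_{\omega+1})$;
\item $\mathrm{PFA}+(\dagger)+\WRP(\lambda)+\neg\FRP(\lambda)$, where $\lambda$ is any one of $\omega_3,\omega_4,\dots$ or $\aleph_{\omega+1}$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm_KLY} rests on a guessing principle, and it was known that such principles can fail at $\aleph_{\omega+1}$. Gitik--Rinot~\cite{GR} obtained GCH together with the failure of $\diamondsuit(E)$ for a reflecting stationary $E\subseteq\aleph_{\omega+1}$. They also obtained a stationary subset of $[\aleph_{\omega+1}]^\omega$ with no stationary subset on which $\sup$ is injective. Rinot~\cite[Question 4]{Rinot} asked whether the failure of diamond can be strengthened to uniformization. Here a sequence $\langle L_\alpha:\alpha\in E\rangle$, with $L_\alpha$ cofinal in $\alpha$ of order type $\omega$, has the \textbf{uniformization property} if for any colorings $c_\alpha:L_\alpha\to2$ there is a single function that agrees with each $c_\alpha$ off a finite set. Our model gives a positive answer.

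\begin{corollary}\label{cor_Rinot}
Relative to a supercompact cardinal, it is consistent with GCH that every stationary subset of $\aleph_{\omega+1}\cap\mathrm{cof}(\omega)$ reflects, and that one such set carries a sequence with the uniformization property.
\end{corollary}

We do not settle whether the global principle $\WRP$ implies $\RP$. Our models satisfy $\WRP$ up to and including $\lambda$. Above $\lambda$ we obtain only $(\dagger)$, and reflection off one fixed stationary set.

The proof combines three earlier ideas. The first, used at $\omega_2$ by Sakai~\cite{SakaiPartial} and in the work behind Theorem~\ref{thm_KU}, is to make all stationary subsets of a given set reflect to ordinals of countable cofinality. The second is Shelah's method of trees of conditions for forcing uniformization together with GCH~\cite{ShelahDU}. The third is to preserve a forcing axiom by finding lower bounds for partially generic filters, in the form given by Cox~\cite{Cox}. To make them work together, we uniformize along a generic ladder system whose initial segments are free, although its index set reflects.

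Section~\ref{sec_prelim} collects background. Section~\ref{sec_transfer} derives the conclusions of Theorem~\ref{thm_main} from three properties of a ladder system. Sections~\ref{sec_forcing} and~\ref{sec_pres} force those properties, and Section~\ref{sec_proofs} completes the proofs. Section~\ref{sec_closing} discusses the limits of the method.

\section{Preliminaries}\label{sec_prelim}

Throughout, $\lambda\ge\omega_3$ is regular, $S^\lambda_\omega=\{\alpha<\lambda:\cf(\alpha)=\omega\}$, and $\chi$ is a sufficiently large regular cardinal.

\subsection{Reflection principles}

Write $x\sqsubseteq y$ if $x\subseteq y$ and $x\cap\omega_1=y\cap\omega_1$. For $\omega_1\subseteq X$, a set $S\subseteq[X]^\omega$ is \textbf{semistationary} in $[X]^\omega$ if $\{y\in[X]^\omega:\exists x\in S\ x\sqsubseteq y\}$ is stationary.

\begin{fact}[Shelah {\cite[XIII, \S1]{PIF}}]\label{fact_dagger}
$(\dagger)$ holds if and only if for every $\theta\ge\omega_2$ and every semistationary $S\subseteq[\theta]^\omega$, there is a $W\subseteq\theta$ with $|W|=\omega_1\subseteq W$ such that $S\cap[W]^\omega$ is semistationary in $[W]^\omega$.
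\end{fact}

Lifting and projecting show that it is enough to check this for all large $\theta$.

\begin{fact}[Sakai~\cite{SakaiSSR}]\label{fact_Sakai}
$(\dagger)$ implies that for every stationary $A\subseteq S^\lambda_\omega$ there is a $\beta<\lambda$ of uncountable cofinality such that $A\cap\beta$ is stationary in $\beta$.
\end{fact}

\begin{fact}[see {\cite[Section 2]{Cox}}]\label{fact_lift}
If $\omega_1\le\alpha<\lambda$, and $S\subseteq[\alpha]^\omega$ and $A\subseteq S^\lambda_\omega$ are stationary, then $\{y\in[\lambda]^\omega:y\cap\alpha\in S\text{ and }\sup y\in A\}$ is stationary.
\end{fact}

The principle $\FRP(\lambda)$ says that for every stationary $E\subseteq S^\lambda_\omega$ and $g:E\to[\lambda]^{\le\omega}$ there is an $I\in[\lambda]^{\omega_1}$ such that:
\begin{itemize}
\item the order type of $I$ has cofinality $\omega_1$, and $g(\alpha)\subseteq I$ for $\alpha\in E\cap I$;
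\item every regressive $f$ on $E\cap I$ with $f(\alpha)\in g(\alpha)$ is constant on a stationary subset of $\sup I$.
\end{itemize}

\subsection{Forcing axioms}

$\mathrm{MA}^+(\sigma\text{-closed})$ is the forcing axiom for $\sigma$-closed posets, $\omega_1$ many dense sets, and one name for a stationary subset of $\omega_1$. If $\RR\in W\prec H_\chi$, a filter on $\RR\cap W$ is \textbf{$W$-generic} if it meets each dense subset of $\RR$ that belongs to $W$. We use forcing axioms only in the following form.

\begin{fact}[Woodin {\cite[proof of Theorem 2.53]{Woodin}}; see also {\cite[Section 4]{Cox}}]\label{fact_Woodin}
Let $\RR$ be a poset and $r\in\RR$.
\begin{enumerate}
\item If PFA holds and $\RR$ is proper, then for stationarily many $W\prec H_\chi$ with $|W|=\omega_1\subseteq W$ there is a $W$-generic filter containing $r$.
\item The same is true if $\mathrm{MA}^+(\sigma\text{-closed})$ holds and $\RR$ has a dense $\sigma$-closed subset. In this case the filter can be chosen to interpret a given name for a stationary subset of $\omega_1$ as a stationary set.
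\end{enumerate}
\end{fact}

\subsection{Free ladder systems}

A \textbf{node} is a finite, strictly increasing sequence of ordinals below $\lambda$. We write $\max s$ for the last entry of $s$, with $\max\emptyset=0$. A \textbf{ladder system} on $E\subseteq S^\lambda_\omega$ is a sequence $\vec\eta=\langle\eta_\alpha:\alpha\in E\rangle$, where each $\eta_\alpha:\omega\to\alpha$ is strictly increasing and cofinal. The nodes of $\eta_\alpha$ are the sequences $\eta_\alpha\rest m$ for $m<\omega$.

A \textbf{selector} for $\vec\eta$ is an injective function that assigns to each $\alpha\in E$ a node of $\eta_\alpha$. The system is \textbf{free} if it has a selector. It is \textbf{almost free} if $\vec\eta\rest\beta$ is free for all $\beta<\lambda$.

\begin{lemma}\label{lem_free}
Let $\vec\eta$ be a ladder system on $E$.
\begin{enumerate}
\item If $\vec\eta$ is free, there are $k_\alpha<\omega$ such that the \textbf{tails} $\{\eta_\alpha\rest m:m\ge k_\alpha\}$, for $\alpha\in E$, are pairwise disjoint.
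\item If $E=\bigcup_{n<\omega}E_n$ and each $\vec\eta\rest E_n$ is free, then $\vec\eta$ is free.
\item Suppose $\beta$ is a limit ordinal, $E\subseteq\beta$, and $\vec\eta\rest\gamma$ is free for all $\gamma<\beta$. If $\vec\eta\rest C$ is free for some club $C\subseteq\beta$, then $\vec\eta$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be a selector. For each $\alpha$, only finitely many $\alpha'\ne\alpha$ satisfy $\sigma(\alpha')\subseteq\sigma(\alpha)$. Choose $k_\alpha\ge|\sigma(\alpha)|$ so that $\eta_\alpha\rest k_\alpha$ is not a node of $\eta_{\alpha'}$ for any of these $\alpha'$. If a node lay in the tails of both $\alpha$ and $\alpha'\neq\alpha$, then $\sigma(\alpha)$ and $\sigma(\alpha')$ would be comparable, say $\sigma(\alpha')\subseteq\sigma(\alpha)$. This contradicts the choice of $k_\alpha$.

(2) We may assume that the $E_n$ are disjoint. Partition $\omega$ into infinite sets $A_n$ and apply (1) to each $E_n$. For $\alpha\in E_n$, select a node in its tail whose length is in $A_n$.

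(3) By (2) it suffices to find a selector on $E\setminus C$. Each $\alpha\in E\setminus C$ lies strictly between consecutive points $\gamma<\gamma'$ of $C\cup\{0\}$. Apply (1) to $\vec\eta\rest\gamma'$, and select a node $s$ in the tail of $\alpha$ with $\max s>\gamma$. Nodes selected in the same interval lie in disjoint tails. Nodes selected in different intervals have different last entries.
\end{proof}

\section{Reflection from uniformization}\label{sec_transfer}

Fix a ladder system $\vec\eta$ on $E$. For a countable set $x$, let $\alpha_x=\sup(x\cap\lambda)$. Say that $x$ is \textbf{capturing} if $\alpha_x\in E$ and $\ran(\eta_{\alpha_x})\subseteq x$. A function $u$ on nodes \textbf{uniformizes} $f:E\to\lambda$ \textbf{at} $\alpha$ if $u(\eta_\alpha\rest m)=f(\alpha)$ for all large $m$.

\begin{lemma}\label{lem_chain}
Suppose $\vec\eta$ is almost free, and $\langle x_i:i<\omega_1\rangle$ is a continuous $\subseteq$-increasing sequence of countable sets such that $\alpha_{x_i}$ is not eventually constant. Then $\{i:x_i\text{ is capturing}\}$ is nonstationary.
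\end{lemma}

\begin{proof}
By passing to a club, assume that the ordinals $\alpha_{x_i}$ strictly increase. Let $\beta<\lambda$ be their supremum, and let $\sigma$ be a selector for $\vec\eta\rest\beta$. If $i$ is a limit and $x_i$ is capturing, then $\sigma(\alpha_{x_i})$ is a finite sequence from some $x_j$ with $j<i$. If there were stationarily many such $i$, Fodor's lemma would give stationarily many with the same node. But $\sigma$ is injective.
\end{proof}

\begin{theorem}\label{thm_transfer}
Suppose $\vec\eta$ has the following properties.
\begin{enumerate}
\item[(A)] $\vec\eta$ is almost free, and both $E$ and $S^\lambda_\omega\setminus E$ are stationary.
\item[(U)] For every regressive $f:E\to\lambda$, some function from nodes to $\lambda$ uniformizes $f$ at all $\alpha\in E$.
\item[(R)] For every $\theta\ge\lambda$, every stationary set of noncapturing members of $[\theta]^\omega$ reflects.
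\end{enumerate}
Then $\WRP(\lambda)$ and $(\dagger)$ hold, and $\RP(\lambda)$ and $\FRP(\lambda)$ fail.
\end{theorem}

\begin{proof}
\emph{$\RP(\lambda)$ fails.} Given $F:[\lambda]^{<\omega}\to\lambda$, take $\alpha\in E$ closed under $F$. The closure of $\ran(\eta_\alpha)$ under $F$ is capturing. So the capturing sets form a stationary set. By Lemma~\ref{lem_chain}, it reflects to no $W$ whose order type has cofinality $\omega_1$.

\emph{$\FRP(\lambda)$ fails.} Code nodes injectively by ordinals below $\lambda$, and restrict $E$ to the club of ordinals closed under the coding. Let $g(\alpha)$ be the set of codes of nodes of $\eta_\alpha$. For any $I\in[\lambda]^{\omega_1}$, a selector for $\vec\eta\rest I$ gives an injective regressive $f$ with $f(\alpha)\in g(\alpha)$.

\emph{$\WRP(\lambda)$ holds.} Let $S\subseteq[\lambda]^\omega$ be stationary. By (R) we may assume that every $x\in S$ is capturing. We may also assume that $\omega_1\in x$ and that $x$ has no largest element.

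We claim that $S\cap[\alpha]^\omega$ is stationary in $[\alpha]^\omega$ for some $\alpha\in E\setminus\omega_1$. Suppose not. For each such $\alpha$, choose $F_\alpha:[\alpha]^{<\omega}\to\alpha$ under which no member of $S\cap[\alpha]^\omega$ is closed. For $e\in[\lambda]^{<\omega}$, let $f_e(\alpha)=F_\alpha(e)$ when this is defined, and $0$ otherwise. Let $u_e$ uniformize $f_e$, by (U). Choose $x\in S$ such that $u_e(s)\in x$ whenever $e\cup\ran(s)\subseteq x$, and put $\alpha=\alpha_x$. Since $x$ is capturing, for each finite $e\subseteq x$ and all large $m$ we have
\[
F_\alpha(e)=u_e(\eta_\alpha\rest m)\in x.
\]
So $x\in S\cap[\alpha]^\omega$ is closed under $F_\alpha$, a contradiction.

Fix $\alpha$ as claimed. By Fact~\ref{fact_lift}, the set of $y\in[\lambda]^\omega$ with $y\cap\alpha\in S$ and $\sup y\in S^\lambda_\omega\setminus E$ is stationary. Its members are noncapturing, so it reflects to some $W$ by (R). Then $S$ reflects to $W\cap\alpha$.

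\emph{$(\dagger)$ holds.} Suppose $M\prec H_\chi$ is countable and capturing, with $\vec\eta\in M$. Put $\alpha=\alpha_M$ and
\[
M(\alpha)=\{t(\alpha):t\in M\text{ is a function on }\lambda\}.
\]
This is a countable elementary submodel of $H_\chi$ containing $M\cup\{\alpha\}$. We check that $M\sqsubseteq M(\alpha)$. Suppose $t\in M$ and $t(\alpha)<\omega_1$. For $\gamma\in E$ let $f(\gamma)=t(\gamma)$ if $t(\gamma)\in\gamma$, and $0$ otherwise. Some $u\in M$ uniformizes $f$, and all nodes of $\eta_\alpha$ are in $M$. So $t(\alpha)=u(\eta_\alpha\rest m)\in M$ for large $m$.

Now let $\theta\ge\lambda$, let $S\subseteq[\theta]^\omega$ be semistationary, and let $S^*=\{y\in[\theta]^\omega:\exists x\in S\ x\sqsubseteq y\}$. Given $F:[\theta]^{<\omega}\to\theta$, take a countable $M_0\prec H_\chi$ with $F,\vec\eta\in M_0$ and $M_0\cap\theta\in S^*$. As long as $M_i$ is capturing, let $M_{i+1}=M_i(\alpha_{M_i})$, and take unions at limits. The ordinals $\alpha_{M_i}$ strictly increase, so by Lemma~\ref{lem_chain} we reach a noncapturing $M_i$ at some $i<\omega_1$. Since $M_0\sqsubseteq M_i$, the set $M_i\cap\theta$ is in $S^*$, and it is closed under $F$.

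Thus stationarily many members of $S^*$ are noncapturing, and $S^*$ reflects to some $W$ by (R). Then $S\cap[W]^\omega$ is semistationary in $[W]^\omega$, and Fact~\ref{fact_dagger} applies.
\end{proof}

\section{Forcing uniformization}\label{sec_forcing}

From now on assume that $2^\kappa=\kappa^+$ for all $\kappa\ge\omega_1$, and that $\lambda$ is as in Theorem~\ref{thm_main}. In Case I let $\nu=\lambda$. In Case II let $\nu$ be the predecessor of $\lambda$. In both cases $\nu\ge\omega_2$ is regular, $\nu^{<\nu}=\nu$, and $\lambda^{<\lambda}=\lambda$. All choices of names and selectors are made using a fixed wellorder of $H_\chi$.

\subsection{The poset}

A condition $q\in\QQ$ consists of a \textbf{height} $\beta_q<\lambda$ and a free ladder system on a set $E_q\subseteq S^\lambda_\omega\cap(\beta_q+1)$. We put $q'\le q$ if $\beta_{q'}\ge\beta_q$ and the system of $q'$, restricted to $\beta_q+1$, is the system of $q$. Thus $\QQ$ adds an almost free ladder system, on a set named $\dot E$.

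A \textbf{tree} is a set of nodes closed under initial segments. Let $N(\beta)$ be the tree of all nodes with entries below $\beta$. For a tree $T\subseteq N(\beta_q)$, let
\[
[T]=\{\alpha\in E_q:\text{every node of }\eta_\alpha\text{ is in }T\}.
\]
This set does not change when $q$ is extended. A \textbf{partial uniformization} of $f$ on $T$ is a function $u:T\to\lambda$ that uniformizes $f$ at each $\alpha\in[T]$ and satisfies $u(s)\le\max s$ for all $s\in T$.

We define posets $\PP_\zeta$ for $\zeta\le\lambda^+$ by recursion. For each $\xi<\lambda^+$ we also fix a $\PP_\xi$-name $\dot f_\xi$ for a regressive function on $\dot E$; the choice is specified in Section~\ref{sec_cc}.

\begin{definition}
A condition $p\in\PP_\zeta$ consists of $q_p\in\QQ$, a \textbf{support} $a_p\in[\zeta]^{<\nu}$, and a sequence $\langle(T^p_\xi,\dot u^p_\xi):\xi\in a_p\rangle$. We write $\beta_p$ and $E_p$ for $\beta_{q_p}$ and $E_{q_p}$, and $p\rest\xi$ for the result of deleting the coordinates $\ge\xi$. For each $\xi\in a_p$ we require:
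\begin{enumerate}
\item $p\rest\xi\in\PP_\xi$, and $T^p_\xi\subseteq N(\beta_p)$ is a tree of size $<\nu$;
\item $\dot u^p_\xi$ is a nice $\PP_\xi$-name for a subset of $N(\lambda)\times\lambda$, and $p\rest\xi$ forces it to be a partial uniformization of $\dot f_\xi$ on $T^p_\xi$.
\end{enumerate}
We put $p'\le p$ if $q_{p'}\le q_p$, $a_{p'}\supseteq a_p$, and $p'\rest\xi\Vdash\dot u^{p'}_\xi\supseteq\dot u^p_\xi$ for all $\xi\in a_p$. Finally, $\PP=\PP_{\lambda^+}$.
\end{definition}

We identify $\PP_0$ with $\QQ$. Suppose $p\in\PP_\zeta$, $\xi\le\zeta$, and $r\le p\rest\xi$ in $\PP_\xi$. Let $r\wedge p$ be $r$ followed by the coordinates $\ge\xi$ of $p$. By induction on coordinates, this is a condition below $r$ and $p$. Hence $\PP_\xi$ is a regular suborder of $\PP_\zeta$, and whatever $p$ forces about $V^{\PP_\xi}$ is already forced by $p\rest\xi$.

\begin{lemma}\label{lem_ext}
Let $p\in\PP_\zeta$, $q\le q_p$, and $a_p\subseteq a\in[\zeta]^{<\nu}$. For $\xi\in a$ let $T_\xi\subseteq N(\beta_q)$ be a tree of size $<\nu$, containing $T^p_\xi$ if $\xi\in a_p$. Then there is a $p'\le p$ with $\QQ$-part $q$, support $a$, and trees $T_\xi$. Moreover, the name at $\xi$ depends only on $\xi$, $q$, $T_\xi$, and the coordinate of $p$ at $\xi$.
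\end{lemma}

\begin{proof}
Treat a missing coordinate as the empty function on the empty tree. Fix disjoint tails for the system of $q$, by Lemma~\ref{lem_free}(1). Let $\dot u^{p'}_\xi$ name the following extension of $\dot u^p_\xi$. A node $s\in T_\xi\setminus T^p_\xi$ gets the value $\dot f_\xi(\alpha)$ if $s$ is in the tail of $\alpha$ and $\dot f_\xi(\alpha)\le\max s$. Otherwise it gets the value $0$.

If $\alpha\in[T_\xi]\setminus[T^p_\xi]$, then all but finitely many nodes of $\eta_\alpha$ lie outside $T^p_\xi$. Since $\dot f_\xi(\alpha)<\alpha$, the new function uniformizes $\dot f_\xi$ at $\alpha$. By induction on $\xi$, then, $p'\rest\xi$ is a condition below $p\rest\xi$.
\end{proof}

\subsection{Lower bounds}

A union of trees can contain a ladder that is in none of them. The next definition prevents this.

For $\alpha\in E_q$, let $\sigma_\alpha$ be the least selector for the system of $q$ restricted to $\alpha+1$. It does not change when $q$ is extended. If $\beta_q\in E_q$, call a tree $T\subseteq N(\beta_q)$ \textbf{$q$-closed} when
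\begin{itemize}
\item $\beta_q\in[T]$; and
\item if $\alpha\in[T]$, $\alpha'\in E_q\cap(\alpha+1)$, and $\sigma_\alpha(\alpha')\in T$, then $\alpha'\in[T]$.
\end{itemize}
A condition $p$ is \textbf{neat} if $\beta_p\in E_p$ and each $T^p_\xi$ is $q_p$-closed.

If $\beta_q\in E_q$, every tree $T\subseteq N(\beta_q)$ has a $q$-closed hull of size at most $|T|+\omega$. To form it, add the nodes of $\eta_{\beta_q}$, and then apply the second rule $\omega$ times. The size bound holds because selectors are injective. If all nodes of $\eta_\alpha$ lie in the union, then $\sigma_{\beta_q}(\alpha)$ appears at some finite step, and all of $\eta_\alpha$ appears at the next. So the union is $q$-closed.

Let $q^+\le q$ have height $\beta_q+\omega$ and the single new ladder $m\mapsto\beta_q+m$. For $p\in\PP_\zeta$, let $p^+$ be given by Lemma~\ref{lem_ext}, using $(q_p)^+$, the same support, and the closed hulls of the trees of $p$. Then $p^+\le p$ is neat and has greater height, and
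\begin{equation}\label{eq_plus}
p^+\rest\xi=(p\rest\xi)^+.
\end{equation}

\begin{lemma}\label{lem_inf}
Let $g\subseteq\PP_\zeta$ be a nonempty directed set of neat conditions with $|g|<\nu$. Suppose the union of their ladder systems is free. Then $g$ has a lower bound $\inf g$ whose height is $\sup_{p\in g}\beta_p$ and whose ladder system is that union. Moreover,
\begin{equation}\label{eq_inf}
(\inf g)\rest\xi=\inf\{p\rest\xi:p\in g\}.
\end{equation}
\end{lemma}

\begin{proof}
The $\QQ$-part is as stated. The support is $\bigcup_{p\in g}a_p$. At $\xi$ we take the union $T_\xi$ of the trees $T^p_\xi$, and a name for the union of the $\dot u^p_\xi$. Equation~\eqref{eq_inf} is immediate.

We claim that $[T_\xi]=\bigcup_p[T^p_\xi]$. Let $\alpha\in[T_\xi]$, and pick $p_0\in g$ with $\xi\in a_{p_0}$ and $\alpha\in E_{p_0}$. Put $\beta=\beta_{p_0}$. The node $\sigma_\beta(\alpha)$ lies in $T^p_\xi$ for some $p\le p_0$ in $g$. Since $\beta\in[T^{p_0}_\xi]\subseteq[T^p_\xi]$ and $p$ is neat, we get $\alpha\in[T^p_\xi]$.

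Now argue by induction on $\xi$. If $(\inf g)\rest\xi$ is a condition below every $p\rest\xi$, it forces that the $\dot u^p_\xi$ are compatible partial uniformizations. By the claim, it forces that their union is one too.
\end{proof}

Note that if the heights in $g$ have no maximum, then $\inf g$ forces their supremum to be \emph{outside} $\dot E$.

Call a decreasing sequence $\langle p_i:i<\tau\rangle$ of neat conditions \textbf{good} if the heights strictly increase and, for each limit $i<\tau$, the condition $\inf_{j<i}p_j$ exists and $p_i$ is below it.

\begin{lemma}\label{lem_dist}
If $\langle p_i:i<\tau\rangle$ is good and $\tau<\nu$ is a limit, then $\inf_{i<\tau}p_i$ exists. Hence each $\PP_\zeta$ is ${<}\nu$-distributive. Also, $\QQ$ is ${<}\lambda$-distributive.
\end{lemma}

\begin{proof}
We must see that the union of the ladder systems is free. If $\cf(\tau)=\omega$, use Lemma~\ref{lem_free}(2). Otherwise the ordinals $\sup_{j<i}\beta_{p_j}$, for limit $i<\tau$, form a club on which there are no ladders, and Lemma~\ref{lem_free}(3) applies.

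To meet fewer than $\nu$ dense open sets $D_i$, build a good sequence. Let $p_{i+1}=r^+$ for some $r\le p_i$ in $D_i$, and let $p_i=(\inf_{j<i}p_j)^+$ at limits. In $\QQ$ there are no supports or trees, so the same argument works for all lengths below $\lambda$.
\end{proof}

\subsection{Chain conditions}\label{sec_cc}

Call $p$ \textbf{determined} if for each $\xi\in a_p$ there is a function $u^p_\xi\in V$ such that $p\rest\xi\Vdash\dot u^p_\xi=\check u^p_\xi$. Such conditions are dense. Indeed, by distributivity we can build a good sequence $\langle p_n:n<\omega\rangle$ in which $p_{n+1}$ decides all the names in $p_n$, and then $\inf_np_n$ is determined.

Suppose $p$ and $p'$ are determined, $q_{p'}\le q_p$, and $u^p_\xi\cup u^{p'}_\xi$ is a function for each $\xi\in a_p\cap a_{p'}$. Since $[T\cup T']=[T]\cup[T']$ for any trees $T$ and $T'$, the coordinatewise union is a common extension of $p$ and $p'$, with $\QQ$-part $q_{p'}$.

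We have $|\QQ|=\lambda$, and there are $\lambda^{<\nu}=\lambda$ possibilities for each $u^p_\xi$. The $\Delta$-system lemma, applied to supports, now shows that every $\PP_\zeta$ is $\lambda^+$-c.c. Also, $\PP_\zeta$ has a dense subset of size $\lambda$ when $\zeta<\lambda^+$, and $\PP$ has one of size $\lambda^+$.

So every subset of $\lambda\times\lambda$ in $V^\PP$ has a $\PP_\zeta$-name for some $\zeta<\lambda^+$, and there are only $\lambda^+$ such names up to equivalence. By the usual bookkeeping, we choose the $\dot f_\xi$ so that they list all regressive functions on $E$ in $V^\PP$.

\begin{lemma}\label{lem_basic}
$\PP$ preserves cofinalities, and in Case I it preserves the continuum function. It forces (U), and forces that $S^\lambda_\omega\setminus\dot E$ is stationary. In Case II it forces that $\dot E$ is stationary.
\end{lemma}

\begin{proof}
In Case I, $\PP$ is ${<}\lambda$-distributive and $\lambda^+$-c.c., and has a dense subset of size $\lambda^+$. This gives the first sentence in that case.

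Consider Case II. The poset $\QQ$ preserves cofinalities, and it forces that $\dot E$ is stationary. To see the latter, let $\dot C$ name a club. Below any given condition, choose decreasing $q_n$ such that $q_{n+1}$ forces $\dot C$ to meet $(\beta_{q_n},\beta_{q_{n+1}})$. Take the union and add a ladder at $\sup_n\beta_{q_n}$. The result is free by Lemma~\ref{lem_free}(2), and forces $\dot C\cap\dot E\ne\emptyset$.

It now suffices to show that if $G_0$ is $\QQ$-generic, then $\PP/G_0=\{p:q_p\in G_0\}$ is $\lambda$-c.c.\ in $V[G_0]$. Determined conditions are dense in this quotient. Given $\lambda$ many of them, regard each as a partial function $(\xi,s)\mapsto u^p_\xi(s)$ of size $<\nu$. Since $\nu^{<\nu}=\nu$, we may assume that the domains form a $\Delta$-system. At each point $(\xi,s)$ of the root there are at most $\nu$ possible values, because $u^p_\xi(s)\le\max s$. So two of the conditions agree on the root, and they are compatible in $\PP/G_0$.

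In either case, let $\dot C$ be a $\PP$-name for a club. Take a good $\omega$-sequence in which $p_{n+1}$ forces $\dot C$ to meet $(\beta_{p_n},\beta_{p_{n+1}})$. Then $\inf_np_n$ forces its height into $\dot C\cap S^\lambda_\omega\setminus\dot E$.

Finally, given $\xi<\lambda^+$ and $\alpha\in E_p$, Lemma~\ref{lem_ext} gives $p'\le p$ with $\alpha\in[T^{p'}_\xi]$. It also lets us put any given node into $T^{p'}_\xi$. So the generic function at coordinate $\xi$ is total and uniformizes $f_\xi$ at all points of $E$. This is (U).
\end{proof}

\subsection{Stationarity of $E$ in Case I}

In this subsection $\nu=\lambda$, so there is no useful chain condition. When we put a ladder at the top $\alpha$ of a sequence of conditions, the values at its nodes must be fixed before $\dot f_\xi(\alpha)$ can be decided. Following Shelah~\cite{ShelahDU}, we prepare a condition for every possible guess.

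Let $\Phi$ be a nonempty set of functions with domain $\lambda^+$. A family $\langle p_\varphi:\varphi\in\Phi\rangle$ in $\PP$ is \textbf{coherent} if, for all $\xi\le\lambda^+$,
\[
\varphi\rest\xi=\varphi'\rest\xi\quad\Longrightarrow\quad p_\varphi\rest\xi=p_{\varphi'}\rest\xi.
\]
In particular, its members have the same $\QQ$-part $q$. A coherent family is \textbf{level} if $\beta_q\in E_q$, all members have the same support, and all their trees equal $N(\beta_q)$.

\begin{lemma}\label{lem_coherent}
Suppose $|\Phi|<\lambda$, $\langle p_\varphi:\varphi\in\Phi\rangle$ is coherent, and $D\subseteq\PP$ is dense and open. Then there is a level family $\langle p'_\varphi:\varphi\in\Phi\rangle$ with $p'_\varphi\le p_\varphi$ and $p'_\varphi\in D$ for all $\varphi$.
\end{lemma}

\begin{proof}
List $\Phi$ as $\langle\varphi_i:i<\tau\rangle$, possibly with repetitions, where $\tau<\lambda$ is a limit. We build coherent families $\langle p^i_\varphi:\varphi\in\Phi\rangle$ for $i\le\tau$, so that $\langle p^i_\varphi:i\le\tau\rangle$ is good for each $\varphi$. Let $p^0_\varphi=(p_\varphi)^+$, and at limits let $p^i_\varphi=(\inf_{j<i}p^j_\varphi)^+$. These steps preserve coherence, by \eqref{eq_plus} and \eqref{eq_inf}.

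At step $i+1$, choose $r\le p^i_{\varphi_i}$ in $D$. For each $\varphi$, let $\xi_\varphi\le\lambda^+$ be largest such that $\varphi\rest\xi_\varphi=\varphi_i\rest\xi_\varphi$. By coherence, $r\rest\xi_\varphi\le p^i_\varphi\rest\xi_\varphi$. Put
\[
p^{i+1}_\varphi=\big((r\rest\xi_\varphi)\wedge p^i_\varphi\big)^+.
\]
If $\varphi\rest\xi=\varphi'\rest\xi$, then either $\xi_\varphi=\xi_{\varphi'}$ or both are at least $\xi$. In either case $p^{i+1}_\varphi\rest\xi=p^{i+1}_{\varphi'}\rest\xi$. Also $p^{i+1}_{\varphi_i}\le r$, so it is in $D$.

Finally, apply Lemma~\ref{lem_ext} to each $p^\tau_\varphi$, using the common $\QQ$-part $q$, the union of all the supports, and the tree $N(\beta_q)$ at every coordinate. The last sentence of that lemma shows that the result is coherent.
\end{proof}

\begin{theorem}\label{thm_stationary}
In Case I, $\PP$ forces that $\dot E$ is stationary.
\end{theorem}

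\begin{proof}
Let $p\in\PP$, and let $\dot C$ name a club in $\lambda$. We construct sets $\Phi_n$ and level families $\langle p^n_\varphi:\varphi\in\Phi_n\rangle$, with $\QQ$-part $q_n$, height $\beta_n$, and support $a_n$.

Once the $n$th family is built, we choose $v_n\subseteq a_n$ and $c_n\subseteq\beta_n$, with $0\in c_n$ and $|c_n|^{|v_n|}<\lambda$. We do this in such a way that
\begin{equation}\label{eq_exhaust}
\begin{gathered}
\text{each }\xi\in\textstyle\bigcup_ka_k\text{ lies in }v_n\text{ for all large }n,\\
\text{each }\gamma<\textstyle\sup_k\beta_k\text{ lies in }c_n\text{ for all large }n.
\end{gathered}
\end{equation}
If $\lambda$ is inaccessible, take $v_n=a_n$ and $c_n=\beta_n$. If $\lambda=\mu^+$, write each $a_k$ and each $\beta_k$ as an increasing union of $\omega$ many pieces of size $<\mu$. Let $v_n$ and $c_n$ be the unions of the $n$th pieces for $k\le n$, adding $0$ to $c_n$. The size requirement holds because $\mu$ is a strong limit.

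Let $\Phi_n$ be the set of functions $\varphi:\lambda^+\to{}^n\lambda$ such that, for all $k<n$,
\[
\varphi(\xi)(k)\in c_k\ \text{ if }\xi\in v_k,\qquad\varphi(\xi)(k)=0\ \text{ if }\xi\notin v_k.
\]
Then $|\Phi_n|<\lambda$, and $\Phi_0$ is a singleton. For $\psi\in\Phi_{n+1}$, define $\psi^-\in\Phi_n$ by $\psi^-(\xi)=\psi(\xi)\rest n$.

Use Lemma~\ref{lem_coherent} to get the $0$th family below $p$. Given the $n$th family, let
\[
s_n=\langle\beta_0,\dots,\beta_n\rangle.
\]
This node is not in $N(\beta_n)$, but its proper initial segments are. For $\psi\in\Phi_{n+1}$, extend $p^n_{\psi^-}$ as follows. Replace $q_n$ by $q_n^+$, and at each $\xi\in a_n$ add the node $s_n$ with the value $\psi(\xi)(n)$. This value is below $\max s_n$, and adding one node to a tree $T$ does not change $[T]$. So we get a coherent family of conditions indexed by $\Phi_{n+1}$.

Apply Lemma~\ref{lem_coherent} to this family and to the dense open set of all $r$ that force $\dot C\cap(\beta_n,\beta_r)\ne\emptyset$. The result is the next family. For all $\psi\in\Phi_{n+1}$ we have:
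\begin{enumerate}
\item[(i)] $p^{n+1}_\psi\le p^n_{\psi^-}$;
\item[(ii)] for $\xi\in a_n$, the condition $p^{n+1}_\psi\rest\xi$ forces that the function of $p^{n+1}_\psi$ at $\xi$ sends $s_n$ to $\psi(\xi)(n)$;
\item[(iii)] $p^{n+1}_\psi\Vdash\dot C\cap(\beta_n,\beta_{n+1})\ne\emptyset$.
\end{enumerate}

Let $\alpha=\sup_n\beta_n$ and $a=\bigcup_na_n$. Let $q^*$ have height $\alpha$, and consist of the ladders of the $q_n$ together with $\eta_\alpha=\langle\beta_n:n<\omega\rangle$. Then $q^*\in\QQ$ by Lemma~\ref{lem_free}(2).

In an extension by a generic containing $q^*$, define
\[
t(\xi,k)=\begin{cases}f_\xi(\alpha)&\text{if }\xi\in v_k\text{ and }f_\xi(\alpha)\in c_k,\\0&\text{otherwise.}\end{cases}
\]
Say that $\varphi\in\Phi_n$ is \textbf{correct at} $\xi$ if $\varphi(\xi)=\langle t(\xi,k):k<n\rangle$. This depends only on the $\PP_\xi$-generic. In $V^{\PP_\xi}$, let $\varphi^\xi_n$ be the member of $\Phi_n$ that is correct at all $\xi'\le\xi$ and has only zero entries above $\xi$. This function does belong to $V$, by ${<}\lambda$-distributivity, since it has only zero entries outside $a$.

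Define $p^*$ to have $\QQ$-part $q^*$, support $a$, and the tree $N(\alpha)$ at every coordinate. For $\xi\in a$, its name $\dot u^*_\xi$ is a $\PP_\xi$-name for the following set: the union, over all $n$ with $\xi\in a_n$, of the interpretation of the name that $p^n_{\varphi^\xi_n}$ has at $\xi$.

\begin{claim}\label{clm_below}
Suppose $\zeta\le\lambda^+$, $p^*\rest\zeta$ is a condition, and $r\le p^*\rest\zeta$ in $\PP_\zeta$. If $r$ forces that $\varphi\in\Phi_n$ is correct at every $\xi<\zeta$, then $r\le p^n_\varphi\rest\zeta$.
\end{claim}

\begin{proof}
Certainly $q_r\le q_n$ and $a_r\supseteq a_n\cap\zeta$. Let $\xi\in a_n\cap\zeta$. Correctness at all $\xi'\le\xi$ is a statement about $V^{\PP_\xi}$, so $r\rest\xi$ forces $\varphi\rest(\xi+1)=\varphi^\xi_n\rest(\xi+1)$. By coherence, it forces that $p^n_\varphi$ and $p^n_{\varphi^\xi_n}$ have the same coordinate at $\xi$. Therefore
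\[
r\rest\xi\ \Vdash\ \dot u^r_\xi\supseteq\dot u^*_\xi\supseteq\dot u^{p^n_\varphi}_\xi.\qedhere
\]
\end{proof}

\begin{claim}
$p^*$ is a condition.
\end{claim}

\begin{proof}
We argue by induction on coordinates; limit steps are automatic. Suppose $\xi\in a$ and $p^*\rest\xi$ is a condition. Let $G_\xi$ be $\PP_\xi$-generic with $p^*\rest\xi\in G_\xi$, and write $\varphi_n$ for $\varphi^\xi_n$. Then $(\varphi_{n+1})^-=\varphi_n$, and Claim~\ref{clm_below} gives $p^n_{\varphi_n}\rest\xi\in G_\xi$ for every $n$.

By (i), then, $u^*_\xi$ is an increasing union of partial uniformizations of $f_\xi$ on the trees $N(\beta_n)$. So it is a function on $N(\alpha)$, it satisfies $u^*_\xi(s)\le\max s$, and it uniformizes $f_\xi$ at every point of $E\cap\alpha$. At $\alpha$ itself, (ii) and \eqref{eq_exhaust} show that for all large $n$,
\[
u^*_\xi(\eta_\alpha\rest(n+1))=u^*_\xi(s_n)=\varphi_{n+1}(\xi)(n)=t(\xi,n)=f_\xi(\alpha).\qedhere
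\]
\end{proof}

The member of $\Phi_0$ is trivially correct everywhere, so $p^*\le p$ by Claim~\ref{clm_below}. Let $G$ be $\PP$-generic with $p^*\in G$. By distributivity, for each $n$ some $\psi\in\Phi_{n+1}$ is correct everywhere, and Claim~\ref{clm_below} gives $p^{n+1}_\psi\in G$. By (iii), $C$ is unbounded in $\alpha$. So $p^*$ forces $\alpha\in\dot C\cap\dot E$.
\end{proof}

\section{Preservation of reflection and of PFA}\label{sec_pres}

Here the two cases are treated together. As in Cox~\cite{Cox}, we follow $\PP$ by an auxiliary poset whose presence guarantees that $W$-generic filters have lower bounds in $\PP$. Our auxiliary poset adds a chain of noncapturing sets. It need not destroy the stationarity of $E$.

\subsection{The auxiliary poset}

Fix $\theta\ge\lambda$ and a $\PP$-name $\dot\RR$ for a proper poset, possibly trivial. In $V^{\PP*\dot\RR}$, let $X$ be the set of noncapturing members of $([\theta]^\omega)^V$. Let $\KK$ consist of the continuous $\subseteq$-increasing sequences $\langle x_i:i\le\delta\rangle$ from $X$ such that $\delta<\omega_1$ and the ordinals $\alpha_{x_i}$ strictly increase. Order $\KK$ by end-extension.

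\begin{lemma}\label{lem_K}
$\PP*\dot\RR*\dot\KK$ is proper, and $\KK$ adds a continuous chain $\langle x_i:i<\omega_1\rangle$ with union $\theta$. If $S\subseteq X$ is stationary in $V^{\PP*\dot\RR}$, then $\KK$ forces that $\{i:x_i\in S\}$ is stationary.
\end{lemma}

\begin{proof}
Let $M\prec H_\chi$ be countable and contain the relevant parameters, and let $(p,\dot r)\in M$. Take a good $\omega$-sequence below $p$, consisting of members of $M$, that meets all dense open subsets of $\PP$ in $M$. Its infimum is $(M,\PP)$-generic and forces $\alpha_M\notin\dot E$. Since $\dot\RR$ is proper, we obtain an $(M,\PP*\dot\RR)$-generic condition below $(p,\dot r)$ that forces
\begin{equation}\label{eq_inX}
M[\dot G]\cap\theta=M\cap\theta\in X.
\end{equation}
In particular, $X$ is stationary in $V^{\PP*\dot\RR}$.

The rest is the usual argument for shooting a chain through a stationary set. Work in $V^{\PP*\dot\RR}$. Any condition in $\KK$ can be properly extended to cover a given element of $\theta$: add that element and a large successor ordinal below $\lambda$ to its last set. Consequently, if $M'$ is a countable elementary submodel with $M'\cap\theta\in X$, then every $M'$-generic $\omega$-sequence in $\KK$ has a lower bound, obtained by putting $M'\cap\theta$ on top.

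By induction on $\delta<\omega_1$, it follows that conditions of length at least $\delta$ are dense. Hence the lower bound just described places $M'\cap\theta$ at the index $M'\cap\omega_1$. Taking $M'\cap\theta\in S$ gives the last assertion. Taking $M'=M[G]$ as in \eqref{eq_inX} gives properness.
\end{proof}

\begin{lemma}\label{lem_master}
Suppose $W\prec H_\chi$ contains the relevant parameters, $|W|=\omega_1\subseteq W$, and $g^*$ is a $W$-generic filter for $\PP*\dot\RR*\dot\KK$. Then:
\begin{enumerate}
\item $g^*$ interprets the generic chain as a continuous chain $\langle x_i:i<\omega_1\rangle$ with union $W\cap\theta$;
\item the first coordinates of the members of $g^*$ have a common lower bound in $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term of the generic chain is forced to be a countable set from $V$. So $g^*$ decides it to be some $x_i\in W$, and $x_i\subseteq W$. For $\gamma\in W\cap\theta$, the filter $g^*$ decides the least index at which $\gamma$ enters the chain, and this index is not a limit. This gives (1).

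Let $g$ be the set of neat conditions among the first coordinates. By genericity, $g$ is directed, and every first coordinate has an extension in $g$. Also $|g|\le\omega_1<\nu$. Let $\vec\eta$ be the union of the ladder systems in $g$, and let $E_g$ be its domain. By Lemma~\ref{lem_inf}, it suffices to show that $\vec\eta$ is free.

Put $\beta=\sup(W\cap\lambda)$ and $\alpha_i=\alpha_{x_i}$. The heights in $g$ are cofinal in $\beta$, so $E_g\subseteq\beta$ and $\vec\eta\rest\gamma$ is free for all $\gamma<\beta$. The $\alpha_i$ enumerate a club in $\beta$.

Suppose $\alpha_i\in E_g$. Some member of $g^*$ decides both $x_i$ and the ladder at $\alpha_i$, and $x_i$ is forced to be noncapturing. So $\eta_{\alpha_i}$ has a node $s_i$ with $\ran(s_i)\not\subseteq x_i$. On the other hand $\eta_{\alpha_i}\in W$, so $\ran(s_i)\subseteq x_j$ for some $j<\omega_1$.

Let $C$ be the club of $j<\omega_1$ such that $\ran(s_i)\subseteq x_j$ for all $i<j$ with $\alpha_i\in E_g$. If $i<j$ are in $C$ and both nodes are defined, then $\ran(s_i)\subseteq x_j$ and $\ran(s_j)\not\subseteq x_j$, so $s_i\ne s_j$. Thus $\vec\eta$ is free on the club $\{\alpha_i:i\in C\}$. By Lemma~\ref{lem_free}(3), $\vec\eta$ is free.
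\end{proof}

\subsection{Reflection of noncapturing sets}

\begin{theorem}\label{thm_R}
If $\mathrm{MA}^+(\sigma\text{-closed})$ holds, then $\PP$ forces (R).
\end{theorem}

\begin{proof}
Fix $\theta\ge\lambda$ and take $\dot\RR$ trivial. Let $D$ be the set of $(p,\check k)\in\PP*\dot\KK$ such that $p$ is neat and the last set $x$ of $k$ has $\alpha_x=\beta_p$.

To see that $D$ is dense, first decide the second coordinate of a given condition, using distributivity. Say its last set is $x$. Extend the first coordinate to a neat $p$ with $\beta_p>\alpha_x$, and append $x\cup\{\beta_p\}$. This set is noncapturing, because $x\cap\beta_p$ is bounded in $\beta_p$.

To see that $D$ is $\sigma$-closed, let $\langle(p_n,\check k_n):n<\omega\rangle$ be decreasing in $D$. By Lemmas~\ref{lem_free}(2) and~\ref{lem_inf}, $p=\inf_np_n$ exists. If the heights are eventually constant, then so are the $k_n$, and we have a lower bound. Otherwise $p$ forces $\beta_p\notin\dot E$, and the union $x$ of the last sets has $\alpha_x=\beta_p$. So $p$ forces that $\bigcup_nk_n$, followed by $x$, is in $\dot\KK$. In either case the lower bound can be extended into $D$.

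Now suppose $p$ forces that $\dot S$ is a stationary set of noncapturing members of $[\theta]^\omega$. Since $\PP$ adds no countable sets of ordinals, $\dot S$ is forced to be a subset of $X$. By Lemma~\ref{lem_K} and Fact~\ref{fact_Woodin}(2), there are $W$ and $g^*$ as in Lemma~\ref{lem_master}, with $p$ among the first coordinates of $g^*$, such that
\[
A=\{i<\omega_1:\text{some member of }g^*\text{ forces }\check x_i\in\dot S\}
\]
is stationary. Since $\dot S$ is a $\PP$-name, each of these statements is forced by a first coordinate. So the lower bound $p^*\le p$ from Lemma~\ref{lem_master} forces $\{x_i:i\in A\}\subseteq\dot S$. As $\PP$ adds no subsets of $\omega_1$, the set $A$ remains stationary. Hence $p^*$ forces that $\dot S$ reflects to $W\cap\theta$.
\end{proof}

\subsection{The Proper Forcing Axiom}

\begin{theorem}\label{thm_PFA}
If PFA holds, then $\PP$ forces PFA.
\end{theorem}

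\begin{proof}
Let $p\in\PP$, let $\dot\RR$ name a proper poset, and let $\dot D_i$ name a dense subset of it for each $i<\omega_1$. Take $\theta=\lambda$. By Lemma~\ref{lem_K} and Fact~\ref{fact_Woodin}(1), there are $W$ and $g^*$ as in Lemma~\ref{lem_master}, with all $\dot D_i\in W$ and with $p$ among the first coordinates of $g^*$. Let $p^*$ be a lower bound for the first coordinates. Then $p^*\le p$ forces that the interpretations of the second coordinates generate a filter on $\RR$ meeting every $D_i$.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

\subsection{Proof of Theorem~\ref{thm_main}}

Let $\PP$ be the poset of Section~\ref{sec_forcing}. Since $\nu\ge\omega_2$, Lemma~\ref{lem_dist} shows that it adds no $\omega_1$-sequences. The statements about cofinalities and the continuum function are in Lemma~\ref{lem_basic}.

The generic ladder system satisfies (A) and (U) by Lemma~\ref{lem_basic} and Theorem~\ref{thm_stationary}, and it satisfies (R) by Theorem~\ref{thm_R}. So Theorem~\ref{thm_transfer} applies in $V^\PP$. The statement about PFA is Theorem~\ref{thm_PFA}. \qed

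\subsection{Proof of Corollary~\ref{cor_con}}

Start with GCH and a supercompact cardinal $\kappa$. The Levy collapse of $\kappa$ to $\omega_2$ forces GCH and $\mathrm{MA}^+(\sigma\text{-closed})$~\cite{FMS}. The standard proper iteration of length $\kappa$ forces $\mathrm{PFA}^+$, hence $\mathrm{MA}^+(\sigma\text{-closed})$, together with $2^\rho=\rho^+$ for all $\rho\ge\omega_1$. Apply Theorem~\ref{thm_main} over the first model for (1), and over the second for (2). \qed

\subsection{Proof of Corollary~\ref{cor_Rinot}}

Work in the model of Corollary~\ref{cor_con}(1), with $\lambda=\aleph_{\omega+1}$. By Fact~\ref{fact_Sakai}, every stationary subset of $S^\lambda_\omega$ reflects.

Fix an injection $\pi$ from nodes to $\lambda$ with $\pi(s)\ge\max s$. Let $E'$ be the stationary set of $\alpha\in E\setminus\omega_1$ such that $\pi[N(\alpha)]\subseteq\alpha$. For $\alpha\in E'$, the set
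\[
L_\alpha=\{\pi(\eta_\alpha\rest m):m<\omega\}
\]
is cofinal in $\alpha$ and has order type $\omega$.

List ${}^\omega2$ as $\langle z_\gamma:\gamma<\omega_1\rangle$. Given colorings $c_\alpha:L_\alpha\to2$, choose $f(\alpha)<\omega_1$ so that $z_{f(\alpha)}(m)=c_\alpha(\pi(\eta_\alpha\rest m))$ for all $m$. Let $f$ be $0$ on $E\setminus E'$, and let $u$ uniformize $f$, by (U). Put $c(\pi(s))=z_{u(s)}(|s|)$ whenever $u(s)<\omega_1$, and let $c$ be $0$ elsewhere. Then $c$ agrees with each $c_\alpha$ off a finite set. \qed

\section{Closing Remarks}\label{sec_closing}

Suppose $\lambda=\mu^+=2^\mu$ and $\cf(\mu)>\omega$. By a theorem of Shelah (see \cite{Rinot}), $\diamondsuit(E)$ holds for every stationary $E\subseteq S^\lambda_\omega$, and this contradicts (U). So Case I covers all the cardinals at which the hypotheses of Theorem~\ref{thm_transfer} can hold under GCH.

Without GCH, Theorems~\ref{thm_KU} and~\ref{thm_main} leave out only the successors of singular cardinals of uncountable cofinality. We do not know whether $\WRP(\aleph_{\omega_1+1})$ implies $\RP(\aleph_{\omega_1+1})$.

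As for the global problem, (R) shows that in our models any nonreflecting stationary subset of $[\theta]^\omega$, for $\theta>\lambda$, consists modulo a club of capturing sets. Our proof that sets of this kind reflect when $\theta=\lambda$ uses that the functions $F_\alpha$ take values below $\alpha$. That restriction cannot be removed from (U), since a uniformization of an injective function would give a selector on a stationary set. So the argument does not extend to $\theta>\lambda$.

\begin{thebibliography}{99}

\bibitem{Cox} S. D. Cox, \emph{Forcing axioms, approachability, and stationary set reflection}, J. Symb. Log. 86 (2021), 499--530.

\bibitem{FMS} M. Foreman, M. Magidor, and S. Shelah, \emph{Martin's maximum, saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. (2) 127 (1988), 1--47.

\bibitem{FT} M. Foreman and S. Todorcevic, \emph{A new L\"owenheim--Skolem theorem}, Trans. Amer. Math. Soc. 357 (2005), 1693--1715.

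\bibitem{FJSSU} S. Fuchino, I. Juh\'asz, L. Soukup, Z. Szentmikl\'ossy, and T. Usuba, \emph{Fodor-type Reflection Principle and reflection of metrizability and meta-Lindel\"ofness}, Topology Appl. 157 (2010), 1415--1429.

\bibitem{GR} M. Gitik and A. Rinot, \emph{The failure of diamond on a reflecting stationary set}, Trans. Amer. Math. Soc. 364 (2012), 1771--1795.

\bibitem{Honzik} R. Honzik, \emph{Compactness for small cardinals in mathematics: principles, consequences, and limitations}, arXiv:2510.27618.

\bibitem{KLY} B. K\"onig, P. Larson, and Y. Yoshinobu, \emph{Guessing clubs in the generalized club filter}, Fund. Math. 195 (2007), 177--189.

\bibitem{KruegerIA} J. Krueger, \emph{Internal approachability and reflection}, J. Math. Log. 8 (2008), 23--39.

\bibitem{KruegerWRP} J. Krueger, \emph{On the weak reflection principle}, Trans. Amer. Math. Soc. 363 (2011), 5537--5576.

\bibitem{Rinot} A. Rinot, \emph{Jensen's diamond principle and its relatives}, in Set Theory and Its Applications, Contemp. Math. 533 (2011), 125--156; arXiv:0911.2151.

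\bibitem{SakaiPartial} H. Sakai, \emph{Partial stationary reflection in $\mathcal P_{\omega_1}\omega_2$}, RIMS K\^oky\^uroku 1595 (2008).

\bibitem{SakaiSSR} H. Sakai, \emph{Semistationary and stationary reflection}, J. Symbolic Logic 73 (2008), 181--192.

\bibitem{ShelahDU} S. Shelah, \emph{Diamonds, uniformization}, J. Symbolic Logic 49 (1984), 1022--1033.

\bibitem{PIF} S. Shelah, \emph{Proper and improper forcing}, 2nd ed., Springer, 1998.

\bibitem{Usuba} T. Usuba, \emph{Reflection principles for $\omega_2$ and the semi-stationary reflection principle}, J. Math. Soc. Japan 68 (2016), 1081--1098.

\bibitem{Woodin} W. H. Woodin, \emph{The axiom of determinacy, forcing axioms, and the nonstationary ideal}, 2nd ed., de Gruyter, 2010.

\end{thebibliography}
\end{document}
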